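# A short proof of the deep-hole law for lattice-sampled random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo, Li and Yang showed that the empirical correlation of a lattice-sampled random wave attains its minimum over the Voronoi cell at a deep hole, except with exponentially small probability. They also found the asymptotics of the probability that this minimum is nonpositive. We give a short, self-contained proof of their whole main result. One Parseval estimate replaces all Poisson summation and window smoothing, and an explicit Laplace transform replaces the cumulant theorems. The proof also improves the Gaussian approximation error and removes a logarithm from the range of the tail formula.

## 1. The theorem

Let $n\in\{2,3\}$ and $d=n-1$. Let $\mu$ be the uniform probability measure on the unit sphere $\mathbb S^d$, and $B_r\subset\mathbb R^n$ the closed ball of radius $r$ about $0$. Let $h$ be the smooth, centered, circular complex Gaussian field with
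$$\mathbb E\,h(x+y)\overline{h(x)}=\phi(y)=\int e^{2\pi i u\cdot y}\,d\mu(u)=:\psi(|y|).$$
Thus $\psi(r)$ is $J_0(2\pi r)$ or $\sin(2\pi r)/(2\pi r)$. Its first zero $r_0$ lies in $(1/4,1/2]$.

Fix a lattice $\Lambda$. Let $V_s$ be the Voronoi cell of $s\Lambda$ and $R_s=\max_{V_s}|y|$. The *deep holes* are the $N$ vertices of $V_s$ of length $R_s$. They form a set $\mathcal D_s$, and we identify these sets by scaling. Define $s_*$ by $R_{s_*}=r_0$, fix $s_-\in(0,s_*]$, and let $s\in[s_-,s_*]$. Constants $c,C>0$ depend only on $\Lambda$ and $s_-$.

Sums over $a,a'$ run over the $M$ points of $s\Lambda\cap B_L$. For $L\ge1$ we have $M\asymp L^n$. Put
$$S(y)=\operatorname{Re}\frac1M\sum_a h(a)\overline{h(a+y)},\qquad Y=S-\phi,\qquad p=p(s,L)=\mathbb P\Big(\min_{V_s}S\le0\Big),$$
$$\gamma=\psi(R_s),\qquad \sigma^2=\frac1{M^2}\sum_{a,a'}\phi(a-a')^2,\qquad t=\frac\gamma\sigma,\qquad \nu_v^2=\operatorname{Var}Y(v).$$
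Let $b$ be the largest eigenvalue of the matrix $(\phi(a-a'))$ divided by $M\sigma$. The *Gaussian proxy* is $\tilde p=\mathbb P(\min_vX_v\le-\gamma)$, where $X$ is centered Gaussian with the covariance of $(Y(v))_{v\in\mathcal D_s}$. The *critical aperture* is
$$L_\eta=\inf\{L'\ge0:\ p(s,L)\le\eta\text{ for all }L\ge L'\}.$$
Finally, set
$$G(y,y')=\frac{\phi(y-y')+\phi(y+y')}2,\qquad G_*=\frac{1+\psi(2r_0)}2,\qquad \kappa_2=\frac8{3\pi^3},\qquad\kappa_3=\frac9{32\pi^2}.$$
Let $Z$ be centered Gaussian on $\mathcal D_{s_*}$ with covariance $G$. Put $\Pi(q)=\mathbb P(\min Z\le-q)$, $\Pi(\infty)=0$ and $p_0=\Pi(0)$. We write $\Phi$ for the standard normal distribution function.

**Theorem.**

1. As $L\to\infty$, $L^d\sigma^2\to\kappa_n$ and $\operatorname{Cov}(Y(y),Y(y'))/\sigma^2\to G(y,y')$, uniformly in $s$ and in bounded $y,y'$.
2. For $L\ge1$, with probability at least $1-2e^{-cL^d}$, every minimizer of $S$ on $V_s$ is a deep hole.
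3. For $L\ge C$ we have $b\le CL^{-d/2}$ and
$$|p-\tilde p|\le C\,b^{1/2}\log^{N-1}(1/b)+2e^{-cL^d}.$$
4. If $s\to s_*$, $L\to\infty$ and $t\to q\in[0,\infty]$, then $p\to\Pi(q)$. Moreover $Z_v=Z_{-v}$, and keeping one $v$ from each pair $\pm v$ gives a nondegenerate vector. So $\Pi$ is continuous and strictly decreasing, and $0<p_0<1$.
5. Fix $\eta\in(0,1)$ and let $s\uparrow s_*$. If $\eta\le p_0$, then $\gamma^2L_\eta^d\to\kappa_nq_\eta^2$, where $\Pi(q_\eta)=\eta$. If $\eta>p_0$, then $L_\eta=O(1)$.
6. If $\gamma\to0$ and $\gamma^2L^d\to\infty$, then $\log p\sim-\gamma^2L^d/(2\kappa_nG_*)$. If $\gamma\downarrow0$ and $\eta\downarrow0$ at arbitrary rates, then $\gamma^2L_\eta^d\sim2\kappa_nG_*\log(1/\eta)$.
7. If $t\to\infty$ and $t=o(L^{d/4})$, then, summing over one deep hole from each pair $\pm v$,
$$p\sim{\sum_v}'\,\Phi\Big(-\frac\gamma{\nu_v}\Big)\exp\Big(-\frac{\gamma^3\,\mathbb EY(v)^3}{6\nu_v^6}\Big).$$
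If moreover $t=o(L^{d/6})$, then $p\sim\tilde p$.

### Previous work and what is new

This is the main result of Guo, Luo, Li and Yang [1, Theorems 2–4 and Proposition 6], with two improvements. They have $b^{1/3}$ in place of $b^{1/2}\log^{N-1}(1/b)$ in part 3, and they need $t=o(L^{d/4}/\sqrt{\log L})$ in part 7. Theirs is the only earlier proof I know. Their separate results on other windows, spectra and specular paths are not treated here.

The main contribution is the simpler proof.

| Step | In [1] | Here |
|---|---|---|
| Operator norm, covariance limit, variance of $Y(v)-Y(-v)$ | Three smoothings of the window, each with its own Poisson summation and alias estimate | One Parseval estimate (Lemma 5) and a Riemann sum |
| Gradient bound | High moments of mixed derivatives and a Sobolev inequality | Mean-value property and Jensen's inequality |
| Gaussian comparison | Integration by parts and interpolation | The explicit characteristic function |
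| Tail at one deep hole | A logarithmic lemma, a Bernstein bound and a cumulant theorem from [2] | One tilt (Lemma 3) |
| Merging $v$ with $-v$ | A Berry–Esseen theorem from [2], a tilted Bernstein bound and a truncation | One tilt (Lemma 4) |

I keep the outline of [1]: the quadratic-form representation, localization by linear growth of the mean, and the union over pairs $\pm v$. The nondegeneracy argument in part 4 and the inversion in part 5 are also theirs.

Several other ideas are classical. Lemma 5 is a periodic version of the slicing proof of the Agmon–Hörmander trace estimate [3]. Lemma 3 is Cramér's tilt combined with a local limit theorem, as in [4]. Sharpening Chernoff's bound by anti-concentration under the tilt is in the spirit of [5], and density bounds like Lemma 1(b) appear in [6]. No result from these papers is assumed.

## 2. Gaussian quadratic forms

Let $z$ be a standard complex Gaussian vector in a finite-dimensional Hilbert space. Write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms. For Hermitian $H$ with eigenvalues $\lambda_j$, put
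$$Q_H=z^*Hz-\operatorname{tr}H=\sum_j\lambda_j(E_j-1),$$
where the $E_j$ are independent unit exponentials. Then $\mathbb EQ_HQ_{H'}=\operatorname{tr}HH'$ and $\mathbb EQ_H^3=2\operatorname{tr}H^3$. For complex $\theta$ with $\|\theta H\|<1$,
$$\mathbb Ee^{\theta Q_H}=e^{K(\theta H)},\qquad K(T)=\sum_{k\ge2}\frac{\operatorname{tr}T^k}k,\qquad |\operatorname{tr}T^k|\le\|T\|^{k-2}\|T\|_2^2. \tag{1}$$

**Tilting.** For Hermitian $T$ with $\|T\|\le\frac12$, let $d\mathbb P_T=e^{Q_T-K(T)}d\mathbb P$. Under $\mathbb P_T$, the vector $z$ is Gaussian with covariance $\Sigma=(I-T)^{-1}$. So, up to an additive constant, the law of $Q_H$ under $\mathbb P_T$ is the law of $Q_{\Sigma^{1/2}H\Sigma^{1/2}}$ under $\mathbb P$. Both norms of $\Sigma^{1/2}H\Sigma^{1/2}$ lie between $(1+\|T\|)^{-1}$ and $(1-\|T\|)^{-1}$ times those of $H$.

**Lemma 1.** (a) $|\mathbb Ee^{iQ_H}-e^{-\|H\|_2^2/2}|\le4\|H\|$.

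(b) For $H\neq0$, the density of $Q_H$ is at most $2/\|H\|_2$. If $\|H\|_2\to1$ and $\|H\|\to0$, it converges uniformly to the standard normal density.

*Proof.* (a) We may assume $\|H\|\le\frac12$. With $w=\|H\|_2^2$, (1) gives $K(iH)=-w/2+\varepsilon$, where $|\varepsilon|\le\frac23\|H\|w\le w/3$. The difference is at most $|\varepsilon|e^{|\varepsilon|-w/2}\le\frac23\|H\|we^{-w/6}\le4\|H\|$.

(b) Scale so that $\|H\|_2=1$. If some $|\lambda_j|>\frac12$, that summand has density at most $2$, and so does the sum. Otherwise Bernoulli's inequality gives $1+\theta^2\lambda_j^2\ge(1+\theta^2/4)^{4\lambda_j^2}$ for real $\theta$, so
$$|\mathbb Ee^{i\theta Q_H}|=\prod_j(1+\theta^2\lambda_j^2)^{-1/2}\le(1+\theta^2/4)^{-2}.$$
The right side has integral $\pi$. Fourier inversion gives the bound, and with (a) and dominated convergence it gives the limit. ∎

**Lemma 2.** Suppose $c\le\|H_j\|_2\le1$ and $\|H_j\|\le b\le\frac14$ for $1\le j\le N$. Let $(X_j)$ be centered Gaussian with the covariance of $(Q_{H_j})$, which may be singular. Then for every $x$,
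$$|\mathbb P(\min_jQ_{H_j}>x)-\mathbb P(\min_jX_j>x)|\le Cb^{1/2}\log^{N-1}(1/b).$$

*Proof.* Put $\delta=\sqrt b$ and $\Delta=(x,\infty)\cap[-1/\delta,1/\delta]$. Let $g$ be the convolution of $\mathbf 1_\Delta$ with the centered normal density of variance $\delta^2$. Then $0\le g\le1$ and $\int|g-\mathbf 1_\Delta|\le2\delta$. Each coordinate has variance at most $1$ and density at most $C$. So the two probabilities are within $C\delta$ of $\mathbb E\prod g(Q_{H_j})$ and $\mathbb E\prod g(X_j)$.

Since $|\hat g(\theta)|\le2\min(1/\delta,1/|\theta|)e^{-\delta^2\theta^2/2}$, we have $\int|\hat g|\le C\log(1/\delta)$ and $\int|\theta\hat g|\le C/\delta$. By Fourier inversion and Lemma 1(a) for $\sum\theta_jH_j$, the two expectations differ by at most
$$\int_{\mathbb R^N}4b\Big(\sum_j|\theta_j|\Big)\prod_j|\hat g(\theta_j)|\,d\theta\le C\,\frac b\delta\log^{N-1}\frac1\delta.\qquad∎$$

**Lemma 3.** If $\|H\|_2=1$, $x\to\infty$ and $x\|H\|\to0$, then
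$$\mathbb P(Q_H\ge x)=\frac{1+o(1)}{x\sqrt{2\pi}}\exp\big(K(xH)-x^2+O(x^4\|H\|^2)\big). \tag{2}$$
Consequently
$$\mathbb P(Q_H\ge x)=\Phi(-x)\exp\big(\tfrac13x^3\operatorname{tr}H^3+O(x^4\|H\|^2)+o(1)\big), \tag{3}$$
and $\log\mathbb P(Q_H\ge x)\sim-x^2/2$.

*Proof.* Let $J(\theta)=K(\theta H)-\theta x$. By (1), $J'(0)=-x$ and $J''=1+O(x\|H\|)$ on $[0,2x]$. Hence $J'(\theta)=0$ at some $\theta=x+O(x^2\|H\|)\sim x$, and $J(\theta)=J(x)+O(x^4\|H\|^2)$.

Under $\mathbb P_{\theta H}$ the variable $Q_H-x$ is centered. By the description of the tilt and Lemma 1(b), its density $f$ tends uniformly to the standard normal density. Therefore
$$\mathbb P(Q_H\ge x)=e^{J(\theta)}\int_0^\infty e^{-\theta w}f(w)\,dw\sim\frac{e^{J(\theta)}}{x\sqrt{2\pi}}.$$
This is (2). The rest follows from (1) and $\Phi(-x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$. ∎

The next lemma says that two close forms have almost the same tail event. The idea is to tilt also in the direction of their difference.

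**Lemma 4.** Suppose $\|H\|_2=\|H'\|_2=1$, $\|H-H'\|_2\le\rho$ and $\|H\|,\|H'\|\le\rho^2$. If $x\to\infty$ and $x\rho\to0$, then
$$\mathbb P(Q_H\ge x>Q_{H'})=O(x\rho)\,\mathbb P(Q_H\ge x).$$
The same holds for the centered Gaussian pair with the same covariance.

*Proof.* Put $W=(H-H')/\rho$ and $T=xH+W$. Then $\|W\|_2\le1$ and $\operatorname{tr}HW=\|H-H'\|_2^2/(2\rho)\le\rho/2$. Eventually $\|T\|\le3\rho\le\frac12$ and $\|T\|_2\le2x$. As a log-Laplace transform, $K$ is convex, and its gradient is $T+T^2(I-T)^{-1}$. Hence eventually
$$K(T)-K(xH)\le\operatorname{tr}WT+2\|W\|_2\|T\|\|T\|_2\le1+13x\rho\le2.$$
On the event in question, $Q_T\ge x^2+(Q_H-x)/\rho$. Under $\mathbb P_T$ the density of $Q_H$ is at most $3$, by Lemma 1(b). Thus
$$\mathbb P(Q_H\ge x>Q_{H'})\le e^{K(T)-x^2}\int_0^\infty3e^{-w/\rho}\,dw\le3e^2\rho\,e^{K(xH)-x^2}.$$
Now use (2), where $x^4\|H\|^2\le(x\rho)^4\to0$.

For the Gaussian pair the same lines apply with $K(T)=\frac12\|T\|_2^2$. Tilting then only shifts the normal density, and (2) is the normal tail asymptotic. ∎

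## 3. The covariance: proof of part 1

Let $f_x(u)=e^{2\pi iu\cdot x}\in L^2(\mu)$, and let $U_y$ be multiplication by $f_y$. Put
$$A=\frac1M\sum_af_af_a^*,\qquad H_y=\tfrac12(U_yA+AU_y^*).$$
At any finite set of points we may realize $h(x)=z^*f_x$, with $z$ standard Gaussian on the span of the $f_x$ involved. Then $S(y)=z^*H_yz$, so $Y(y)=Q_{H_y}$, jointly for any finite set of lags. Since $A\ge0$ and $\operatorname{tr}A=1$,
$$\|H_y\|\le\|A\|=b\sigma,\qquad\|H_y\|_2^2\le\|A\|_2^2=\sigma^2\le\|A\|.$$

**Lemma 5.** Let $L\ge1$ and $P(q)=\sum_a\alpha_ae^{2\pi ia\cdot q}$ with $\sum|\alpha_a|^2=1$. Then
$$\int_{B_2}|P(q)|^2dq\le C,\qquad\int|P(ru)|^2d\mu(u)\le CL\quad(1\le r\le2).$$

*Proof.* Change variables linearly so that the frequencies become integer vectors of length at most $CL$. The change and its inverse are bounded uniformly in $s$. The image of $B_2$ is covered by boundedly many unit cubes, so Parseval's identity gives the first bound.

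The sphere of radius $r$ becomes an ellipsoid, and $\mu$ becomes a measure on it with bounded density. Cover the ellipsoid by the $2n$ pieces on which a given coordinate of the outer unit normal is at least $n^{-1/2}$, or at most $-n^{-1/2}$. By convexity each piece is a graph, say $q_n=g(q')$, over a bounded set, with area element at most $\sqrt n\,dq'$. Write $P=\sum_{|l|\le CL}e^{2\pi ilq_n}P_l(q')$. By Cauchy–Schwarz,
$$|P|^2\le CL\sum_l|P_l(q')|^2.$$
The right side does not involve $q_n$. Integrate it in $q'$ by Parseval's identity. ∎

The case $r=1$ says that the map $\alpha\mapsto\sum\alpha_af_a$ has squared norm at most $CL$. Hence
$$\sigma^2\le\|A\|\le CL/M\le CL^{-d}. \tag{4}$$

The kernel of $H_y$ is $\zeta_y(u,u')D(u-u')$, where
$$\zeta_y(u,u')=\tfrac12\big(e^{2\pi iu\cdot y}+e^{-2\pi iu'\cdot y}\big),\qquad D(q)=\frac1M\sum_ae^{2\pi ia\cdot q}.$$
By symmetry of the sample set, $D$ is real. So $H_{-y}$ and $H_y$ have conjugate kernels, and $Y(-y)$ has the same law as $Y(y)$.

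Under $\mu\otimes\mu$ the vector $u-u'$ is rotation invariant. Its length $r\in(0,2)$ is independent of $u$ and has density
$$m(r)=\frac2{\pi\sqrt{4-r^2}}\quad(n=2),\qquad m(r)=\frac r2\quad(n=3).$$
The conditional mean of $D(u-u')^2$ given $r$ is therefore $\omega(r)=\int D(ru)^2d\mu(u)$. Lemma 5 for $P=\sqrt M\,D$ gives $\int_0^2\omega\,r^d\,dr\le CL^{-n}$, and $\omega\le CL^{-d}$ on $[1,2]$. It follows that
$$\int_0^1r\,\omega m\,dr\le CL^{-n},\qquad\int_1^2\omega m\,dr\le CL^{-3d/2}. \tag{5}$$
The first bound, and the second when $n=3$, use only that $m\le Cr^{d-1}$ on the range of integration. For the second bound when $n=2$, use $m\le C(2-r)^{-1/2}$ and split at $2-1/L$. The two parts are at most $CL^{1/2}\cdot L^{-2}$ and $CL^{-1}\cdot L^{-1/2}$.

Since $|\zeta_y-\zeta_{-y}|\le2\pi|y|r$ and $n\ge3d/2$, (5) immediately gives
$$\|H_y-H_{-y}\|_2^2\le C|y|^2L^{-3d/2}. \tag{6}$$

To prove part 1, put $\Psi=\zeta_y\overline{\zeta_{y'}}$, so that
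$$L^d\operatorname{Cov}(Y(y),Y(y'))=L^d\iint\Psi(u,u')D(u-u')^2\,d\mu(u)\,d\mu(u').$$
Here $|\Psi|\le1$, $\Psi$ is uniformly Lipschitz for bounded $y,y'$, and
$$\int\Psi(u,u)\,d\mu=\int\cos(2\pi u\cdot y)\cos(2\pi u\cdot y')\,d\mu=G(y,y'). \tag{7}$$

Fix $\ell>0$. By (5), the region $r>\ell/L$ contributes at most $C/\ell+CL^{-d/2}$ in absolute value.

The region $r\le\ell/L$ has measure $O(L^{-d})$. On it, uniformly in $s$,
$$\Psi(u,u')=\Psi(u,u)+o(1),\qquad D(u-u')=\beta(Lr)+o(1),$$
because $D(\xi/L)$ is a Riemann sum of mesh $O(1/L)$ for $\beta(|\xi|):=|B_1|^{-1}\int_{B_1}e^{2\pi ix\cdot\xi}dx$. Recall that $u$ is independent of $r$. Also $m(r)\sim r^{d-1}|\mathbb S^{d-1}|/|\mathbb S^d|$ as $r\to0$, where $|\mathbb S^0|=2$. So the contribution of this region tends to
$$\frac{G(y,y')}{|\mathbb S^d|}\int_{\xi\in\mathbb R^d,\ |\xi|\le\ell}\beta(|\xi|)^2\,d\xi.$$

Now let $\ell\to\infty$. On $\mathbb R^d$, the function $\beta(|\xi|)$ is the Fourier transform of $2(1-|x|^2)_+^{1/2}/|B_1|$. By Plancherel's theorem, the limit of $L^d\operatorname{Cov}(Y(y),Y(y'))$ is $G(y,y')$ times
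$$\frac1{|\mathbb S^d|\,|B_1|^2}\int_{\mathbb R^d}4(1-|x|^2)_+\,dx.$$
The integral is $16/3$ for $d=1$ and $2\pi$ for $d=2$, so this constant is $\kappa_n$. The case $y=y'=0$ gives $L^d\sigma^2\to\kappa_n$. ∎

By (7) and compactness, $G(y,y)\ge c$ on $B_{r_0}$. So for $L\ge C$ and $v\in\mathcal D_s$,
$$\nu_v\asymp\sigma\asymp L^{-d/2},\qquad b\le CL^{-d/2},\qquad tb\le C\gamma. \tag{8}$$

## 4. Localization: proof of part 2

**The mean grows linearly away from the deep holes.** For $0\le r\le\frac12$,
$$-\psi'(r)=2\pi\int u_1\sin(2\pi ru_1)\,d\mu\ge cr,$$
since the integrand is nonnegative, and is at least $4ru_1^2$ where $|u_1|\le\frac12$. Hence $\phi(y)-\gamma\ge c(R_s^2-|y|^2)$ on $V_s$.

Write $y=\sum\lambda_ww$ as a convex combination of the vertices of $V_s$. We have $R_s^2-w\cdot w'\ge c$ unless $w=w'\in\mathcal D_s$, when it is zero. Therefore
$$R_s^2-|y|^2=\sum_{w,w'}\lambda_w\lambda_{w'}(R_s^2-w\cdot w')\ge c\Big(1-\sum_{v\in\mathcal D_s}\lambda_v^2\Big)\ge c\Big(1-\max_{v\in\mathcal D_s}\lambda_v\Big).$$
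As $V_s$ has diameter at most $1$, we have $|y-v|\le1-\lambda_v$. Thus
$$\phi(y)-\gamma\ge c\operatorname{dist}(y,\mathcal D_s)\qquad(y\in V_s). \tag{9}$$

**The fluctuation is flat.** Choose a smooth radial $\chi\ge0$ supported in $B_{1/4}$ with $\int\chi\phi=1$. The integral $\int\chi(x)e^{2\pi iu\cdot x}dx$ is constant on $\mathbb S^d$, so it equals its average, $1$. Hence $\phi*\chi=\phi$ and, almost surely, $h*\chi=h$. It follows that $\nabla Y=Y*\nabla\chi$, and so
$$\sup_{V_s}|\nabla Y|\le C\bar Y,\qquad\text{where }\bar Y=\frac1{|B_1|}\int_{B_1}|Y|.$$

By (9), there is $c_1>0$ such that if $\bar Y<c_1$, then $S$ is strictly larger at every $y\in V_s\setminus\mathcal D_s$ than at the nearest deep hole. For $0<\theta\le1/(2\|A\|)$, Jensen's inequality and (1) give
$$\mathbb P(\bar Y\ge c_1)\le e^{-c_1\theta}\sup_y\mathbb Ee^{\theta|Y(y)|}\le2e^{-c_1\theta+\theta^2\sigma^2}.$$
Take $\theta$ to be a small multiple of $L^d$ and use (4). ∎

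With $F_v=\{Y(v)\le-\gamma\}$, part 2 gives
$$0\le p-\mathbb P\Big(\bigcup_{v\in\mathcal D_s}F_v\Big)\le2e^{-cL^d}. \tag{10}$$

## 5. Proof of parts 3–7

**Part 3.** Combine (8), (10) and Lemma 2 for the operators $H_v/\sigma$ at level $x=-t$.

**Part 4.** By (7), the covariance of $Z$ is the Gram matrix of the functions $\cos(2\pi u\cdot v)$. So $Z_v=Z_{-v}$, and for nondegeneracy it suffices that the $f_v$, $v\in\mathcal D_{s_*}$, be linearly independent.

Suppose $\sum\alpha_vf_v=0$ on $\mathbb S^d$. Fix $v_0$, let $w=v_0/r_0$, and take a unit vector $w'\perp w$. Substitute $u=w'\cos\theta+w\sin\theta$ and continue analytically to $\theta=-i\tau$. Then $|f_v|=e^{2\pi(w\cdot v)\sinh\tau}$. All $v$ have the same length, so $f_{v_0}$ dominates the others as $\tau\to\infty$. Hence $\alpha_{v_0}=0$.

The reduced vector therefore has an everywhere positive density, which gives the stated properties of $\Pi$. By part 1, $X/\sigma$ converges in law to $Z$. So $\tilde p\to\Pi(q)$, and part 3 gives $p\to\Pi(q)$.

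**Part 5.** Call $L$ *bad* if $p(s,L)>\eta$. Then $L_\eta$ is the supremum of the bad $L$, or $0$ if there is none. By part 1, $\gamma^2L^d\sim\kappa_nt^2$ as $L\to\infty$.

Consider any sequence with $s\to s_*$ and bad $L\to\infty$. By part 4, every limit point $q\in[0,\infty]$ of $t$ satisfies $\Pi(q)\ge\eta$. For $\eta>p_0$ this is impossible, so $L_\eta=O(1)$. For $\eta\le p_0$ it means $q\le q_\eta$, so $\limsup\gamma^2L_\eta^d\le\kappa_nq_\eta^2$. Conversely, if $0<q<q_\eta$, then the $L$ defined by $\gamma^2L^d=\kappa_nq^2$ is eventually bad, again by part 4.

**Part 6.** Here $s\to s_*$, $t\to\infty$ and, by (8), $tb\to0$. For deep holes $v$ and $w\ne-v$, the form $-\frac12(Y(v)+Y(w))$ has variance $(g+o(1))\sigma^2$, where
$$g=\operatorname{Var}\tfrac12(Z_v+Z_w)=G_*-\tfrac14\operatorname{Var}(Z_v-Z_w)>0.$$
Normalize it to unit variance. Lemma 3 applies with $x\sim t/\sqrt g$ and $\|H\|=O(b)$, and gives
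$$\log\mathbb P\big(Y(v)+Y(w)\le-2\gamma\big)\sim-t^2/(2g).$$
We have $g=G_*$ if $w=v$, and $g<G_*$ otherwise, by part 4. Hence
$$\log\mathbb P(F_v)\sim-\frac{t^2}{2G_*},\qquad\mathbb P(F_v\cap F_w)=o(\mathbb P(F_v))\quad(w\ne\pm v). \tag{11}$$
Since $t^2=o(L^d)$, the error in (10) is $o(\mathbb P(F_v))$. So $p\sim\mathbb P(\bigcup F_v)$ and $\log p\sim-t^2/(2G_*)$, which is the first claim.

For the second claim, write $\gamma^2L^d=2\kappa_nG_*\,\alpha\log(1/\eta)$. Along every sequence on which $\alpha$ stays away from $0$, the first claim gives $\log p\sim\alpha\log\eta$. So for each $\varepsilon\in(0,1)$, eventually the $L$ with $\alpha=1-\varepsilon$ is bad, and no $L$ with $\alpha\ge1+\varepsilon$ is bad.

**Part 7.** Now $\gamma=t\sigma\to0$, so (11) and $p\sim\mathbb P(\bigcup F_v)$ still hold. By (6) and (8), Lemma 4 applies with
$$H=-H_{-v}/\nu_v,\qquad H'=-H_v/\nu_v,\qquad x=\gamma/\nu_v\asymp t,\qquad\rho=CL^{-d/4}.$$
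Since $\mathbb P(F_{-v})=\mathbb P(F_v)$, it gives $\mathbb P(F_{-v}\setminus F_v)=o(\mathbb P(F_v))$. So we may keep just one hole from each pair. Then (11) and Bonferroni's inequalities give
$$p\sim{\sum_v}'\,\mathbb P(F_v).$$
Evaluate each term by (3). The error $O(t^4L^{-d})$ tends to zero, and $\mathbb EY(v)^3=2\operatorname{tr}H_v^3$. This is the stated formula.

The Gaussian events $\{X_v\le-\gamma\}$ also satisfy (11), because $\log\Phi(-x)\sim-x^2/2$, and Lemma 4 covers them too. So $\tilde p\sim\sum_v'\Phi(-\gamma/\nu_v)$. The cubic exponent is $O(t^3L^{-d/2})$, which tends to zero when $t=o(L^{d/6})$. In that range $p\sim\tilde p$. ∎
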